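\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\mathcal{B}_1}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}_{\varepsilon}}
\newcommand{\gpm}{\Psi^{\mathrm{GP}}_{\varepsilon}}
\newcommand{\tff}{\mathcal{E}^{\mathrm{TF}}}
\newcommand{\tfe}{E^{\mathrm{TF}}}
\newcommand{\tfm}{\rho^{\mathrm{TF}}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1}\par\nopagebreak\noindent\ignorespaces}{\hfill$\Box$\par\medskip}
\newenvironment{proof}{\par\noindent\emph{Proof:} }{\hfill$\Box$\par\medskip}

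\begin{document}

\title{Rapidly Rotating Condensates in a Flat Trap:\\ A Short Proof of the Energy Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Gross-Pitaevskii energy of a Bose-Einstein condensate in the unit disc, with coupling $1/\eps^2$ and angular velocity $\Omega=\Omega_0/\eps$. A theorem of Correggi, Rindler-Daller and Yngvason states that the ground state energy equals the Thomas-Fermi energy up to $O(\eps^{-1}|\log\eps|)$. We give an elementary proof of about one page. The trial function is obtained by interpolating linearly between plane waves and dividing by a regularized modulus. All errors are then bounded pointwise by a single explicit function, so that no Green function, lattice sum or excision of vortex cores is needed. The same trial function yields the sharp coefficient of the logarithmic term in the upper bound. We also include a brief proof of the companion theorem for $\Omega\gg1/\eps$.
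\end{abstract}

\section{Introduction}

When a condensate in a container with steep walls rotates fast enough, the centrifugal force competes with the repulsion between the atoms and drives the density outwards. Fischer and Baym \cite{FB} described this effect by a functional of Thomas-Fermi (TF) type. Correggi, Rindler-Daller and Yngvason \cite{CDY} derived the TF description from Gross-Pitaevskii (GP) theory, with explicit remainders, and later treated homogeneous potentials \cite{CDY2}. For the relation of GP theory to the rotating many-body problem see \cite{LS}.

The TF energy is obviously a lower bound. The difficulty is to find a wave function that has nearly the TF density and whose velocity field nearly follows the rigid rotation. The proofs known to us do this by placing phase singularities on a lattice, cutting out their cores, and estimating the energy of the resulting Coulomb field. In \cite{CDY} three large terms are evaluated separately and shown to cancel, which requires comparing logarithmic lattice sums with integrals and counting lattice points in a disc. Correggi and Yngvason \cite{CY} shortened this considerably by grouping the charges into neutral cells and using a multipole expansion. They also determined the next term of the energy; see \cite{CPRY} for Dirichlet conditions. A third route comes from Ginzburg-Landau theory \cite{SS,AS}, and a concise version is in \cite[Section 2]{K}. There one solves an elliptic problem with a point source in one cell, extends the solution periodically, and recovers a multivalued phase from it.

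In this paper we do not construct a phase at all. On a strip of width of order $\Omega^{-1/2}$ a plane wave follows the rigid rotation well enough, once the gauge has been chosen suitably. We interpolate linearly between the plane waves of consecutive strips. The resulting function $\psi$ satisfies the required kinetic energy bound at every point, but its modulus is not close to $1$. We therefore take
\[
 \Phi=\psi\,\sqrt{\frac{\tfm+\eps}{|\psi|^2+\eps}}\,,
\]
where $\tfm$ is the TF density. The kinetic energy density of $\Phi$ and the error in its density are both controlled by $(|\psi|^2+\eps)^{-1}$, and the mean of this function is an elementary integral. Vortices are present, as the zeros of $\psi$, but they need no separate treatment.

The ingredients have precedents. Superposing plane waves with shifted envelopes goes back to Abrikosov \cite{A}, whose envelopes are Gaussians; see \cite{ABD} for condensates in the lowest Landau level. Up to gauge and scaling, our $\psi$ is the Zak transform of the hat function, and Zak transforms with one zero per cell, divided by their modulus, were studied by Janssen \cite{J} in time-frequency analysis. Extending a map without regard to a constraint and projecting afterwards is a standard device for Sobolev maps \cite{HL}. The regularization $z/\sqrt{|z|^2+\eps}$ is the variational core profile used by Clem \cite{C}. We have not seen these ingredients combined to bound the GP energy. The results below are known, and our contribution is their proof, which uses none of the papers just cited.

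We now fix the notation. Let $\bo$ be the unit disc, with points $\vec r=(x,y)$ and polar coordinates $(r,\vartheta)$, and let $L=-i\partial_\vartheta$. The GP functional and its ground state energy are
\begin{gather}
 \gpf[\Psi]\equiv\int_{\bo}d\vec r\,\left\{|\nabla\Psi|^2-\Omega\,\Psi^*L\Psi+\frac{|\Psi|^4}{\eps^2}\right\},\\
 \gpe\equiv\inf\left\{\gpf[\Psi]\ \big|\ \Psi\in H^1(\bo),\ \|\Psi\|_2=1\right\}.
\end{gather}
With $\omega\equiv\eps\Omega$, $\vec A\equiv\frac{\Omega}{2}(-y,x)$ and $D\equiv\nabla-i\vec A$, completing the square gives
\begin{equation}\label{split}
 \gpf[\Psi]=\|D\Psi\|_2^2+\frac{\tff[|\Psi|^2]}{\eps^2},\qquad
 \tff[\sigma]\equiv\int_{\bo}d\vec r\,\left\{\sigma^2-\frac{\omega^2r^2\sigma}{4}\right\}.
\end{equation}
All norms refer to $\bo$. The TF density and energy are
\begin{equation}\label{tfm}
 \tfm\equiv\tfrac12V_+,\qquad V\equiv\mu+\frac{\omega^2r^2}{4},\qquad \tfe\equiv\tff[\tfm],
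\end{equation}
where $V_\pm=\max\{\pm V,0\}$ and $\mu$ is fixed by $\int\tfm=1$. Inserting $\omega^2r^2/4=2\tfm-V_--\mu$ into $\tff$ we find, for every $\sigma\geq0$ in $L^2(\bo)$ with $\int\sigma=1$,
\begin{equation}\label{square}
 \tff[\sigma]-\tfe=\|\sigma-\tfm\|_2^2+\int_{\bo}d\vec r\;V_-\,\sigma\ \geq\ 0 .
\end{equation}
Thus $\tfm$ is the unique normalized minimizer of $\tff$.

Section 2 contains the statements, first for $\Omega\sim1/\eps$ and then for $\Omega\gg1/\eps$. They are proved in the same order in Section 3, and Section 4 has some closing comments.

\section{Main Results}

\subsection{The Regime $\Omega\sim1/\eps$}

Here $\Omega=\Omega_0/\eps$ with $\Omega_0>0$ fixed, so that $\tfm$ and $\tfe$ do not depend on $\eps$. For $\Omega_0>4/\sqrt\pi$ the density $\tfm$ vanishes on a central disc, but we shall not have to distinguish this case. The main result is Theorem 2.1 of \cite{CDY}:

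\begin{teo}[Energy Asymptotics]\label{main}\mbox{}\\
For every $\Omega_0>0$ there is a constant $C_{\Omega_0}$ such that, for all sufficiently small $\eps$,
\begin{equation}
 0\leq\eps^2\gpe-\tfe\leq C_{\Omega_0}\,\eps|\log\eps| .
\end{equation}
\end{teo}

The theorem remains true with Dirichlet boundary conditions (Remark \ref{dir}). As in \cite{CDY}, it determines the density of any GP minimizer $\gpm$:

\begin{cor}[Density Asymptotics]\label{dens}\mbox{}\\
For every $\Omega_0>0$, both the $L^2$ norm and the $L^1$ norm of $|\gpm|^2-\tfm$ are $O(\sqrt{\eps|\log\eps|})$.
\end{cor}

Our trial function is also accurate at the next order. It reproduces, in the present regime, the upper bound of \cite[Proposition 4.2]{CY}, whose coefficient $\frac12$ is optimal by \cite[Theorem 3.2]{CY}. This refinement is not needed for Theorem \ref{main}.

\begin{pro}[Sharp Upper Bound]\label{sharp}\mbox{}\\
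For every $\Omega_0>0$ and all sufficiently small $\eps$,
\begin{equation}
 \gpe\leq\frac{\tfe}{\eps^2}+\frac12\,\Omega|\log\eps|+C_{\Omega_0}\,\Omega .
\end{equation}
\end{pro}

\subsection{The Regime $\Omega\gg1/\eps$}

When $\omega\to\infty$ the TF density is confined to a thin annulus at the boundary. We state the second energy estimate of \cite{CDY} in a form that is uniform in $\omega$.

\begin{teo}[Energy Asymptotics]\label{fast}\mbox{}\\
There is an absolute constant $C$ such that, for $0<\eps\leq1/4$ and $\omega\geq8/\sqrt\pi$,
\begin{equation}\label{fastest}
 0\leq\gpe-\frac{\tfe}{\eps^2}\leq C\left(\frac1{\eps^2}+\omega^2|\log\eps|\right).
\end{equation}
\end{teo}

For $\Omega=\Omega_1/\eps^{1+\alpha}$ with $\Omega_1,\alpha>0$, multiplication by $\eps^{2+2\alpha}$ gives
\[
 \eps^{2+2\alpha}\gpe=\eps^{2\alpha}\tfe+O(\eps^{2\alpha})+O(\eps^2|\log\eps|),
\]
which is Theorem 2.2 of \cite{CDY}.

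\section{Proofs}

From now on we write $\rho$ for $\tfm$. Pointwise statements about derivatives hold almost everywhere.

\subsection{The Regime $\Omega\sim1/\eps$}

In this subsection $C$ denotes constants that depend only on $\Omega_0$. By \eqref{tfm}, $\rho$ is Lipschitz with $\rho+|\nabla\rho|\leq C$. The two properties of $\psi$ used in the following proof are checked in Section \ref{tech}.

\begin{proofof}{Theorem \ref{main}}
\emph{Lower Bound:} This is immediate from \eqref{split} and \eqref{square}.

\emph{Upper Bound:} Put $X=\sqrt\Omega\,x$ and $Y=\sqrt\Omega\,y$, write $Y=2k+s$ with $k\in\mathbb Z$ and $|s|\leq1$, and define
\begin{equation}\label{psi}
 \psi\equiv e^{iXY/2}\,e^{-2ikX}\left(\cos X-is\sin X\right),\qquad w\equiv\frac1{|\psi|^2+\eps}.
\end{equation}
Clearly $|\psi|\leq1$. By Lemma \ref{waves}, $\psi$ is Lipschitz on $\bo$ and
\begin{equation}\label{two}
 |D\psi|^2\leq2\Omega,\qquad\int_{\bo}d\vec r\;w\leq C|\log\eps| .
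\end{equation}
The function
\begin{equation}\label{trial}
 \Phi\equiv\psi\sqrt{(\rho+\eps)\,w}
\end{equation}
is Lipschitz, hence in $H^1(\bo)$, and $|\Phi|^2\leq\rho+\eps\leq C$. Since $\nabla|\psi|^2=2\,\re(\psi^*D\psi)$, the product rule gives
\[
 D\Phi=\sqrt{(\rho+\eps)\,w}\left\{D\psi-w\,\psi\,\re(\psi^*D\psi)+\frac{\psi\,\nabla\rho}{2(\rho+\eps)}\right\}.
\]
Using $w|\psi|^2\leq1$ and $|\psi|\leq1$ we get
\begin{equation}\label{pointkin}
 |D\Phi|^2\leq w\left\{8(\rho+\eps)|D\psi|^2+\frac{|\nabla\rho|^2}{2(\rho+\eps)}\right\}\leq\frac{Cw}{\eps}.
\end{equation}
The error in the density is controlled by the same function:
\begin{equation}\label{pointdens}
 \left||\Phi|^2-\rho\right|=\eps\,w\left||\psi|^2-\rho\right|\leq C\eps\,w .
\end{equation}
Integration with the help of \eqref{two} yields
\begin{equation}\label{integrated}
 \|D\Phi\|_2^2\leq\frac{C|\log\eps|}{\eps},\qquad\left\||\Phi|^2-\rho\right\|_1\leq C\eps|\log\eps| .
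\end{equation}

It remains to normalize. By \eqref{integrated}, $m\equiv\|\Phi\|_2^2$ satisfies $|m-1|\leq C\eps|\log\eps|$, so $m\geq1/2$ for small $\eps$. The density $\sigma\equiv|\Phi|^2/m$ is therefore bounded by $C$, and $\|\sigma-|\Phi|^2\|_1=|m-1|$. Consequently
\[
 \tff[\sigma]-\tfe=\int_{\bo}d\vec r\,\left(\sigma+\rho-\frac{\Omega_0^2r^2}{4}\right)(\sigma-\rho)\leq C\|\sigma-\rho\|_1\leq C\eps|\log\eps| .
\]
Testing \eqref{split} with $\Phi/\sqrt m$ we conclude that
\[
 \eps^2\gpe\leq\frac{\eps^2}{m}\|D\Phi\|_2^2+\tff[\sigma]\leq\tfe+C\eps|\log\eps| .
\]
\end{proofof}

\begin{rem}[Dirichlet Conditions]\label{dir}\mbox{}\\
\emph{Let $\chi=\min\{1,(1-r)/\eps\}$. Then $\chi\Phi\in H^1_0(\bo)$. Since $\Phi$ is bounded and $\chi=1$ outside a set of area at most $2\pi\eps$, we have $\|D(\chi\Phi)\|_2^2\leq2\|D\Phi\|_2^2+C/\eps$ and $\||\chi\Phi|^2-|\Phi|^2\|_1\leq C\eps$. So $\chi\Phi$ also satisfies \eqref{integrated}, and the proof ends as before.}
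\end{rem}

\begin{proofof}{Corollary \ref{dens}}
By \eqref{split} and \eqref{square}, $\||\gpm|^2-\rho\|_2^2\leq\eps^2\gpe-\tfe$. Now apply Theorem \ref{main} and, for the $L^1$ norm, the Schwarz inequality.
\end{proofof}

\subsubsection{Technical Estimates}\label{tech}

\begin{lem}[Interpolated Plane Waves]\label{waves}\mbox{}\\
Let $\Omega\geq14$ and $0<\eps\leq1/2$. The function $\psi$ in \eqref{psi} is well defined and locally Lipschitz on $\mathbb R^2$, and \eqref{two} holds with an absolute constant.
\end{lem}

\begin{proof}
Write $\psi=e^{iXY/2}\phi$. At $s=\pm1$ we have $\phi=e^{-i(2k\pm1)X}=e^{-iXY}$, so the definitions on adjacent strips agree on their common edge. Since $\psi$ is smooth on each closed strip, it is locally Lipschitz. The prefactor changes the gauge:
\[
 D\psi=\sqrt\Omega\,e^{iXY/2}\big((\partial_X+iY)\phi,\ \partial_Y\phi\big).
\]
As $Y-2k=s$ and $(\partial_X+is)(\cos X-is\sin X)=-(1-s^2)\sin X$, this equals
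\begin{equation}\label{dpsi}
 D\psi=-\sqrt\Omega\,e^{iXY/2}e^{-2ikX}\sin X\;\big(1-s^2,\ i\big),
\end{equation}
which proves $|D\psi|^2\leq2\Omega$.

Next, $1/w=(1+\eps)\cos^2X+(s^2+\eps)\sin^2X$ has period $\pi$ in $X$ and period $2$ in $Y$. Denote the mean over a period cell by $\langle\,\cdot\,\rangle$. For $a,b>0$ the mean of $(a\cos^2X+b\sin^2X)^{-1}$ over $X$ is $(ab)^{-1/2}$, and hence
\begin{equation}\label{mean}
 \langle w\rangle=\int_0^1\frac{ds}{\sqrt{(1+\eps)(s^2+\eps)}}\leq\operatorname{arsinh}\frac1{\sqrt\eps}\leq\frac12|\log\eps|+1 .
\end{equation}
In the variable $\vec r$ the cells have diameter $\sqrt{(\pi^2+4)/\Omega}<1$. Those that meet $\bo$ thus lie in the disc of radius $2$, and $\int_{\bo}w\leq4\pi\langle w\rangle$.
\end{proof}

The proof of Theorem \ref{main} is now complete. To obtain the sharp coefficient we go through it once more and keep track of the leading term.

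\begin{proofof}{Proposition \ref{sharp}}
Write $\Phi=fu$ with $f=\sqrt{\rho+\eps}$ and $u=\psi\sqrt w$. Setting $\psi^*D\psi=\vec q+i\vec p$ with real vectors $\vec q,\vec p$, we have $\psi^*Du=\sqrt w\,(\eps w\,\vec q+i\vec p\,)$. By \eqref{dpsi} the two components of $D\psi$, viewed as vectors in $\mathbb C=\mathbb R^2$, are orthogonal and have length at most $\sqrt\Omega$. Bessel's inequality, applied to $\psi$ and $i\psi$, shows that $|\vec q\,|^2$ and $|\vec p\,|^2$ are at most $\Omega|\psi|^2$. Since $\eps w\leq1$,
\[
 |Du|^2\leq\Omega\,W,\qquad W\equiv w+\eps w^2 .
\]
From $w\leq(s^2+\eps)^{-1}$ and the mean over $X$ used above we get
\begin{equation}\label{meansq}
 \langle\eps w^2\rangle\leq\int_0^\infty\frac{\eps\,ds}{(s^2+\eps)^{3/2}}=1,
\end{equation}
so $\langle W\rangle\leq\frac12|\log\eps|+2$ by \eqref{mean}. The function $f^2$ has integral $1+\pi\eps$ and varies by $O(\sqrt\eps)$ on each cell, and the cells meeting $\partial\bo$ have total area $O(\sqrt\eps)$. Bounding $f^2$ by its supremum on each cell therefore gives
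\[
 \|fDu\|_2^2\leq(1+C\sqrt\eps)\,\Omega\,\langle W\rangle\leq\tfrac12\Omega|\log\eps|+C\Omega .
\]
Moreover $0\leq\rho'(r)\leq C$, so that $\|\nabla f\|_2^2\leq C\int_0^1dr\,\rho'/(\rho+\eps)\leq C|\log\eps|$. Together with $\|D\Phi\|_2\leq\|fDu\|_2+\|\nabla f\|_2$ and $|m-1|\leq C\eps|\log\eps|$, this implies
\[
 m^{-1}\|D\Phi\|_2^2\leq\tfrac12\Omega|\log\eps|+C\Omega .
\]
For the TF energy we use \eqref{square}. By \eqref{pointdens}, $|\sigma-\rho|\leq C\eps(w+|\log\eps|)$, and so $\|\sigma-\rho\|_2^2\leq C\eps$ by \eqref{meansq}. Where $V_->0$ we have $\rho=0$ and thus $\sigma\leq2\eps$. Hence $\eps^{-2}(\tff[\sigma]-\tfe)\leq C/\eps\leq C\Omega$, and \eqref{split} gives the claim.
\end{proofof}

\subsection{The Regime $\Omega\gg1/\eps$}

Here a single angular wave suffices. We take the ``giant vortex'' phase of \cite{CDY} and only streamline the radial estimates. Constants in this subsection are absolute.

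\begin{proofof}{Theorem \ref{fast}}
The lower bound follows again from \eqref{split} and \eqref{square}. For $\omega\geq8/\sqrt\pi$, formula \eqref{tfm} reads $\rho=M\tau$ with
\[
 M=\frac{\omega}{2\sqrt\pi},\qquad\tau=\frac{[r^2-R^2]_+}{1-R^2},\qquad R^2=1-\frac{2}{\pi M}\geq\frac12 .
\]
On the annulus $R\leq r\leq1$ the area element for radial functions is $2\,d\tau/M$, with $0\leq\tau\leq1$, and $|\nabla\tau|\leq\pi M$. Let $n$ be the integer part of $\Omega/2$ and put
\[
 \Phi=f\,e^{in\vartheta},\qquad f=\frac{\sqrt M\,\tau}{\sqrt{\tau+\eps}} .
\]
Then $0\leq\rho-f^2\leq M\eps$, so $m\equiv\|\Phi\|_2^2$ lies in $[1-2\eps,1]$. The density $\sigma=f^2/m$ is supported in the annulus, where $V_-=0$, and it satisfies $|\sigma-\rho|\leq4M\eps$. By \eqref{square},
\[
 \tff[\sigma]-\tfe=\|\sigma-\rho\|_2^2\leq32M\eps^2 .
\]
On the annulus we also have
\[
 |\nabla f|^2\leq\frac{M|\nabla\tau|^2}{\tau+\eps},\qquad
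 \left|n-\frac{\Omega r^2}{2}\right|\leq1+\frac{\Omega(1-R^2)}{2}\leq\frac C\eps .
\]
Therefore
\[
 \|D\Phi\|_2^2=\int_{\bo}d\vec r\,\left\{|\nabla f|^2+\frac{f^2}{r^2}\left(n-\frac{\Omega r^2}{2}\right)^2\right\}
 \leq2\pi^2M^2\log\left(1+\frac1\eps\right)+\frac{C}{\eps^2}.
\]
Since $m\geq1/2$ and $M\leq C\omega^2$, testing \eqref{split} with $\Phi/\sqrt m$ proves \eqref{fastest}.
\end{proofof}

\section{Conclusions and Perspectives}

The TF asymptotics for $\Omega\sim1/\eps$ follows from the derivative formula \eqref{dpsi}, the integral \eqref{mean}, and the pointwise bounds \eqref{pointkin} and \eqref{pointdens}. The proof of Theorem \ref{main} uses neither the rotational symmetry nor the explicit form of the TF density. It applies unchanged, with free boundary conditions, to any bounded domain and to any fixed Lipschitz potential in place of $-\Omega_0^2r^2/4$.

Our construction concerns upper bounds only. The lower bound that matches Proposition \ref{sharp} is proved in \cite{CY} with tools from Ginzburg-Landau theory, and it would be interesting to have a comparably elementary argument for it. We also make no claim about the coefficient of the term of order $\Omega$, where the arrangement of the vortices and the shape of their cores are expected to matter.

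\end{document}
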